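\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E^{\{M_p\}}}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Global solvability in quasianalytic classes]{Global solvability and the first Cousin problem for constant coefficient equations in quasianalytic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35E10, 35E20. Secondary 26E10, 32U05, 46E10.}
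\keywords{Surjectivity of differential operators; Quasianalytic functions; Cousin problem; Minimum principle}

\begin{abstract}
We determine geometrically when a constant coefficient differential operator is surjective on a Denjoy quasianalytic class, or on a Gevrey class of small index, over an open set that is not a cylinder. The operator, the dimension, and the boundary are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}
Let $P(D)$, $D=-i\partial$, be a differential operator with constant coefficients on $\R^d$, acting on a sheaf $\mathcal F$ of smooth functions, and let $\mathcal F_P$ be the subsheaf of solutions of $P(D)f=0$. Two global questions may be asked about an open set $\Omega\subseteq\R^d$. Is
$$
P(D):\mathcal F(\Omega)\to\mathcal F(\Omega)
$$
surjective? Is the first Cousin problem solvable for $\mathcal F_P$, that is, does $H^1(\mathcal M,\mathcal F_P)$ vanish for every open covering $\mathcal M$ of $\Omega$? The two questions are equivalent once the equation is locally solvable and the Cousin problem is solvable for $\mathcal F$ itself. For quasianalytic classes, which have no partitions of unity, Debrouwere and Vindas \cite{DV} proved the latter property on all open sets. There remains the problem of reading off the answer from $P$ and $\Omega$.

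This problem has a long history. For real analytic functions, surjectivity always holds on $\R^2$ \cite{DGC}, but may fail on $\R^3$ \cite{Piccinini}. H\"ormander \cite{Hormander73} characterized it on convex sets by a Phragm\'en--Lindel\"of principle. Analogous criteria for Roumieu classes were given by Braun, Meise, and Vogt \cite{BMV} and, in the quasianalytic case, by R\"osner \cite{Rosner}. Braun, Meise, and Taylor \cite{BMT} turned H\"ormander's condition into a geometric one for $\Omega=\R^4$. On non-convex sets, Kawai \cite{Kawai} found sufficient conditions for operators with simple real or locally hyperbolic characteristics. Langenbruch characterized surjectivity on arbitrary open sets by the existence of suitable shifted elementary solutions \cite{L96,L04}, and obtained necessary conditions of hyperbolicity type \cite{L00}. To the best of our knowledge, no geometric characterization valid for all operators and all bounded open sets has been given in any of these classes. For geometric criteria in $C^\infty$, which concern particular families of operators, see \cite[Sect.\ 10.8]{Hormander2} and \cite{Kalmes}.

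We give such a characterization here. It holds in the quasianalytic classes defined by $p!(\log(e+p))^{\alpha p}$, $0<\alpha\leq1$, in the Gevrey classes of index $1<s<m/(m-1)$, where $m$ is the order of $P$, and in all Roumieu classes described in Section \ref{sect-spaces}. Let $P_m$ be the principal part of $P$, and consider the non-zero limits $Q$ of polynomials $c_jP_m(\xi_j+r_j\zeta)$, where the $\xi_j$ are real unit vectors and $r_j\to0^+$. Suppose that $\Omega$ is not a union of parallel lines; for example, $\Omega$ may be any non-empty bounded open set. Theorems \ref{main} and \ref{Cousin} state that both questions have an affirmative answer if and only if the following two conditions hold. First, for every such $Q$, every normal $N$ of $\Omega$, and every real $\xi$, the polynomial $t\mapsto Q(\xi+tN)$ has only real zeros or vanishes identically. Second, the distance to $\partial\Omega$ obeys the minimum principle in each real direction $v$ for which some $Q$ is a power of $v\cdot\zeta$. In particular, the answer depends neither on the lower order terms of $P$ nor on the class. The real analytic class itself is not covered (see Remark \ref{limits}).

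The main difficulty is that, at characteristics of high multiplicity, there is no curve along which regularity is known to propagate. We measure the size of a solution by a plurisubharmonic function, compare it with all complex translates of a weight built from the boundary distance, and take the Zariski closure of the set of frequencies at the contact points. At a generic point of this variety, an algebraic argument supplies a line or a plane along which the contact has to persist.

The paper is organized as follows. Section \ref{sect-limit} contains the algebraic results, and Section \ref{sect-spaces} introduces the function spaces and a wave packet expansion. The central step is the maximum principle of Section \ref{sect-max}. In Section \ref{sect-semi} it yields semi-global solutions with bounds. The main theorems and some examples are given in Section \ref{sect-Cousin}.

Several ideas are borrowed. Limit polynomials go back to H\"ormander's localizations \cite[Sect.\ 10.2]{Hormander2} and to the limit varieties of \cite{BMT}, and the minimum principle comes from \cite[Sect.\ 10.8]{Hormander2}. The wave packet expansion is a variant of the Bros--Iagolnitzer formula (see \cite{Sjostrand}), and Lemma \ref{Zerner} is a form of Zerner's theorem \cite{Zerner}. Maximizing over translates is a device from the theory of viscosity solutions; see for instance \cite{BB}.

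\section{Limit polynomials and bicharacteristics}\label{sect-limit}
Throughout, $P$ is a polynomial of degree $m\geq1$ with principal part $P_m$, and $\check P(\zeta)=P(-\zeta)$. The product $v\cdot\zeta$ on $\C^d$ is bilinear and $\zeta^2=\zeta\cdot\zeta$. We denote by $\LL$ the set of all non-zero polynomials
$$
Q(\zeta)=\lim_{j\to\infty}c_jP_m(\xi_j+r_j\zeta),\qquad c_j\in\C,\quad \xi_j\in\R^d,\quad|\xi_j|=1,\quad r_j\to0^+.
$$
The set $\LL\cup\{0\}$ is closed. Since $P_m$ is homogeneous, $\LL$ contains with $Q$ all $cQ(\xi+r\,\cdot)$, where $c\neq0$, $\xi\in\R^d$, and $r\in\R\setminus\{0\}$. We call $v\in\R^d\setminus\{0\}$ \emph{bicharacteristic} if $(v\cdot\zeta)^l\in\LL$ for some $l\geq1$. These vectors form a closed subset of $\R^d\setminus\{0\}$.

The \emph{tangent form} of a polynomial $Q\neq0$ at $\zeta_0$ is the first non-zero homogeneous term of its Taylor expansion at $\zeta_0$. Its degree $\mu$ is the multiplicity. Tangent forms of elements of $\LL$ at real points belong to $\LL$. If the multiplicity is constant on a real or complex submanifold $Z$ through $\zeta_0$, then \emph{the tangent form is invariant under translations along $T_{\zeta_0}Z$}. Indeed, all derivatives of order $\mu-1$ vanish on $Z$, and we may differentiate them along $Z$.

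Let $\Omega\neq\R^d$ be open and set $\varrho(x)=\dist(x,\R^d\setminus\Omega)$. A \emph{normal} of $\Omega$ is a vector $(p-x)/|p-x|$, where $x\in\Omega$ and $p$ is a point of $\R^d\setminus\Omega$ nearest to $x$. We consider the following conditions:
\begin{itemize}
\item[$(H)$] For all $Q\in\LL$, all normals $N$ of $\Omega$, and all $\xi\in\R^d$, the polynomial $t\mapsto Q(\xi+tN)$ has only real zeros or vanishes identically.
\item[$(MP)$] $\min_{[x,y]}\varrho=\min(\varrho(x),\varrho(y))$ for every segment $[x,y]\subset\Omega$ such that $y-x$ is bicharacteristic.
\item[$(R)$] The real zero set of every non-constant $Q\in\LL$ has dimension $d-1$.
\end{itemize}
An open set $\Omega$ is a \emph{cylinder} if $\Omega+\R e=\Omega$ for some $e\neq0$.

\begin{lemma}\label{span}
If $\Omega$ is not a cylinder, then its normals span $\R^d$, and $(H)$ implies $(R)$.
\end{lemma}
\begin{proof}
Wherever the Lipschitz function $\varrho$ is differentiable, $-\nabla\varrho$ is a normal or zero. If all normals were orthogonal to $e\neq0$, then $\varrho$ would be constant along $e$ and $\Omega$ would be a cylinder. Thus a non-constant $Q\in\LL$ satisfies $\partial_NQ\neq0$ for some normal $N$. By $(H)$, almost every real line parallel to $N$ contains a zero of $Q$.
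\end{proof}

\begin{lemma}\label{convex}
Assume $(MP)$. Let $x_0\in\Omega$ and let $\Pi\subseteq\R^d$ be a subspace whose non-zero vectors are bicharacteristic. Then the component $C$ of $\Omega\cap(x_0+\Pi)$ containing $x_0$ is convex, and so is $\{x\in C:\varrho(x)>\varrho(x_0)\}$.
\end{lemma}
\begin{proof}
Let $[x,y]$ and $[y,z]$ lie in $C$. The set of $y'\in[y,z]$ with $[x,y']\subset\Omega$ is relatively open and contains $y$. It is also closed, because $\varrho\geq\min_{\{x\}\cup[y,z]}\varrho$ on each such segment. Hence $[x,z]\subset C$. As $C$ is polygonally connected, it is convex. The last assertion follows from $(MP)$.
\end{proof}

The next result will provide the direction of propagation at a multiple characteristic.

\begin{proposition}\label{direction}
Assume $(H)$ and $(R)$. Let $N$ be a normal of $\Omega$ and let $\zeta_0=\xi_0+i\tau N$, with $\xi_0\in\R^d$ and $\tau>0$, be a zero of $Q\in\LL$. Suppose that the tangent form of $Q$ at $\zeta_0$ is invariant along a complex subspace $T$. Then there are a real subspace $\Pi\perp N$, all of whose non-zero vectors are bicharacteristic, and a non-zero $v\in\Pi+i\Pi$ such that $v\cdot T=\{0\}$.
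\end{proposition}
\begin{proof}
Consider the non-zero polynomials $q(\eta,t)$ on $\C^d\times\C$ with these properties:
\begin{itemize}
\item[$(a)$] $q$ is homogeneous of positive degree in $\eta$ and invariant along $N$ in $\eta$;
\item[$(b)$] $q(\cdot,t)\in\LL\cup\{0\}$ for real $t$;
\item[$(c)$] for real $\eta$, $q(\eta,\cdot)$ has only real zeros or vanishes identically;
\item[$(d)$] $q(\cdot,i\tau)$ is invariant along $T$.
\end{itemize}

STEP $1$: Choice of $q$. By $(H)$, $Q$ vanishes on $\xi_0+\C N$. The first non-zero homogeneous term in $\eta$ of $Q(\xi_0+tN+\eta)$, namely
$$
q(\eta,t)=\lim_{s\to0}s^{-\mu}Q(\xi_0+tN+s\eta),
$$
therefore has degree $\mu\geq1$. The convergence is locally uniform. Replacing $t$ by $t+s$ shows the invariance along $N$. Property $(b)$ is clear, and $(c)$ follows from Hurwitz's theorem. By $(c)$, $q(\cdot,i\tau)$ is not the zero polynomial. It is thus the tangent form of $Q$ at $\zeta_0$, which gives $(d)$.

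Among all $q$ satisfying $(a)$--$(d)$, choose one for which the space $\Lambda\subset\R^d$ of real directions of invariance in $\eta$ has maximal dimension. Let $\mu$ now denote its degree in $\eta$, and set $E=\Lambda^\perp$, so that $E\perp N$. We claim that
\begin{equation}\label{elliptic}
q(\eta,i\tau)\neq0,\qquad\eta\in E\setminus\{0\}.
\end{equation}
Otherwise $q(\eta_0,\cdot)=0$ for some $\eta_0\in E\setminus\{0\}$, by $(c)$. The first non-zero homogeneous term in $\eta$ of $q(\eta_0+\eta,t)$ then inherits $(a)$--$(d)$ and the invariance along $\Lambda$. Since $q$ is homogeneous, this term is also invariant along $\eta_0$. This contradicts the choice of $q$.

Let $T'$ be the projection of $T$ to $E+iE$ along $\Lambda+i\Lambda$. The polynomial $q(\cdot,i\tau)$ is invariant along $T'$.

STEP $2$: $T'=\{0\}$. Take a real $t$ with $q(\cdot,t)\neq0$. By $(R)$, the real zero set of this polynomial contains a piece of hypersurface on which the multiplicity is constant. At a point of this piece, the tangent form is $c(v\cdot\eta)^l$ with $v$ real. Then $v$ is bicharacteristic, $v\in E$, and $v\cdot T=\{0\}$. We take $\Pi=\R v$.

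STEP $3$: $T'$ contains a vector $\theta\neq0$. Since $q(\theta,i\tau)=0$, \eqref{elliptic} shows that $\re\theta$ and $\im\theta$ span a plane $E_0\subseteq E$. On $E_0+iE_0$ we have $q(\eta,i\tau)=(v\cdot\eta)^\mu$, where $v\in E_0+iE_0$ and $v\cdot\theta=0$. The winding number of this function on the unit circle of $E_0$ is $\pm\mu\neq0$. By \eqref{elliptic}, $E\setminus\{0\}$ is not simply connected, so $E=E_0$. It follows that $T'=\C\theta$ and $v\cdot T=\{0\}$.

It remains to see that $\Pi=E$ has the required property. Write $q=c(t)q_1(\eta,t)$, where $q_1(\cdot,t)\neq0$ for all $t$. By continuity, $q_1(\cdot,t)\in\LL$ for all real $t$. By $(R)$ and \eqref{elliptic}, $q_1$ is not independent of $t$. Hence, for $\eta\in E$ outside finitely many lines, $q_1(\eta,\cdot)$ is non-constant and has a zero $t$, which is real by $(c)$. As $q_1(\cdot,t)$ is a form in two variables, its tangent form at $\eta$ is a multiple of a power of the linear form on $E$ that vanishes at $\eta$. The bicharacteristic vectors are thus dense in $E$, and they form a closed subset of $E\setminus\{0\}$.
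\end{proof}

\section{Spaces of ultradifferentiable functions and wave packets}\label{sect-spaces}
We use the notation of \cite{Komatsu}. Thus $M_p\prec N_p$ means that $(M_p/N_p)^{1/p}\to0$. From now on, $(M_p)_{p\in\N}$ is a positive sequence with $M_0=1$ such that
\begin{itemize}
\item[$(M.1)^*$] $M_p/p!$ is logarithmically convex,
\item[$(M.2)$] $M_{p+q}\leq AH^{p+q}M_pM_q$ for some $A,H>1$,
\item[$(G)$] $p!\prec M_p$ and, if $m\geq2$, $M_p\prec p!^{m/(m-1)}$.
\end{itemize}
The sequences named in the introduction have these properties. For an open set $U$ and $\delta>0$, let $B(U,\delta)$ be the Banach space of all $\varphi\in C^\infty(U)$ with
$$
\|\varphi\|_{U,\delta}=\sup_{\alpha\in\N^d}\sup_{x\in U}\frac{\delta^{|\alpha|}|\varphi^{(\alpha)}(x)|}{M_{|\alpha|}}<\infty.
$$
We set $B(U)=\bigcup_{\delta>0}B(U,\delta)$ and $\|\cdot\|_{\emptyset,\delta}=0$. The Roumieu class $\E(\Omega)$ consists of the functions lying in $B(U)$ for every open $U\Subset\Omega$. It is quasianalytic precisely when $\sum M_{p-1}/M_p=\infty$.

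Let $M(t)=\sup_p\log(t^p/M_p)$. By $(M.1)^*$ we have $M_p/M_{p-1}\geq pM_1$, so $M$ is Lipschitz. By mollifying, we obtain a smooth function $\omega\geq1$ on $\R^d$ such that $\omega(\xi)-M(|\xi|)$ and $\nabla\omega$ are bounded. We often write $\omega$ for $\omega(\xi)$. The definition of $M$ and $(G)$ give
\begin{equation}\label{growth}
\log|\xi|=o(\omega),\qquad\omega=o(|\xi|),\qquad|\xi|^{m-1}=o(\omega^m),\qquad|\xi|\to\infty.
\end{equation}

For $0<\delta\leq1/2$ there are $\kappa(\delta),\gamma(\delta)\in(0,1]$, with $\kappa(\delta)\to0$ as $\delta\to0$, such that
\begin{equation}\label{kappa}
M(2\delta|\xi|)\leq\kappa(\delta)\omega(\xi)+C_\delta
\end{equation}
and such that, for large $|\xi|$ and all real unit vectors $e$,
\begin{equation}\label{gamma}
\sup_U|\partial_e^l\varphi|\leq\|\varphi\|_{U,\delta}(|\xi|/10)^l,\qquad0\leq l\leq2\gamma(\delta)\omega(\xi).
\end{equation}
Inequality \eqref{kappa} follows from $2M(t)\leq M(Ht)+\log A$ \cite[Prop.\ 3.6]{Komatsu}. For \eqref{gamma}, let the supremum defining $M(|\xi|)$ be attained at $p\geq1$. Then
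$$
M_p^{1/p}\leq|\xi|\leq M_{p+1}/M_p\leq(M_{2p}/M_p)^{1/p}\leq AH^2M_p^{1/p},
$$
whence $\omega(\xi)\leq Cp$. As $(M_l/l!)^{1/l}$ is non-decreasing, $M_l^{1/l}\leq3l|\xi|/p$ for $1\leq l\leq p$. This gives \eqref{gamma} if $\gamma(\delta)$ is small.

\begin{lemma}\label{scales}
Let $\theta>0$. Then $\LL$ is the set of non-zero limits of polynomials $c_j\check P(\xi_j+\theta\omega(\xi_j)\zeta)$ with $\xi_j\in\R^d$ and $|\xi_j|\to\infty$. In every such limit, $c_j\to0$.
\end{lemma}
\begin{proof}
The coefficients of $P_m(\xi+\theta\omega\zeta)$ have maximal modulus at least $c\,\omega^m$. The lower order terms of $\check P$ contribute $O(|\xi|^{m-1})$, which is negligible by \eqref{growth}. Since $P_m$ is homogeneous and $\omega=o(|\xi|)$, all limits belong to $\LL$. Conversely, given unit vectors $e_j$ and $r_j\to0^+$, the intermediate value theorem yields $t_j$ with $\theta\omega(t_je_j)=r_jt_j$. Then $t_j\to\infty$, and we take $\xi_j=t_je_j$.
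\end{proof}

We shall use the difference operator
$$
R_\xi f(x)=\tfrac12\big(f(x)-f(x+\pi\xi/|\xi|^2)\big).
$$
The value $R_\xi^nf(x)$ involves only a segment $J$ of length $\pi n/|\xi|$ that starts at $x$ in the direction $e=\xi/|\xi|$, and
\begin{equation}\label{filter}
|R_\xi^nf(x)|\leq\min\Big(\sup_J|f|,\ \Big(\frac{\pi}{2|\xi|}\Big)^n\sup_J|\partial_e^nf|\Big).
\end{equation}
If $n=O(\omega(\xi))$, the length of $J$ tends to zero as $|\xi|\to\infty$.

Given a parameter $a>0$, we put $r=\sqrt{2/a}$. The open $s$-neighborhood of a set $A\subseteq\R^d$ is denoted by $[A]_s$. For $z=x+iy\in\C^d$ and $t,\xi\in\R^d$, define
\begin{align*}
g_{z,\xi}(t)&=e^{-it\cdot\xi-a\omega(t-z)^2},\\
\tilde g_{x,\xi}(t)&=(2\pi)^{-d}(2a\omega/\pi)^{d/2}\big(1+ia(t-x)\cdot\nabla\omega\big)e^{it\cdot\xi-a\omega(t-x)^2}.
\end{align*}
We write $\langle u,\varphi\rangle=\int u\varphi$, $Tu(z,\xi)=\langle u,g_{z,\xi}\rangle$, and $S\varphi(x,\xi)=\langle\varphi,\tilde g_{x,\xi}\rangle$. Notice that
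\begin{equation}\label{intertwine}
P(D_t)g_{z,\xi}=\check P(\xi+D_z)g_{z,\xi}.
\end{equation}
The constants $C$ below may depend on $a$, but $\kappa(\delta)$ and $\gamma(\delta)$ do not.

\begin{lemma}\label{packets}
Let $U\subseteq\R^d$ be open and let $0<\delta\leq1/2$.
\begin{itemize}
\item[$(i)$] For every $\eta>0$ there is $C$ such that, for all $z$ and $\xi$,
$$
\|g_{z,\xi}\|_{U,\delta}\leq C\exp\big(\omega\,[\kappa(\delta)+a(|y|+\eta)^2-a(\dist(x,U)-\eta)_+^2]\big).
$$
\item[$(ii)$] For $\varphi\in L^\infty(\R^d)$ we have $|S\varphi(x,\xi)|\leq C\|\varphi\|_\infty e^{-a\omega\dist(x,\supp\varphi)^2/2}$. If $[\{x\}]_{2r}\subseteq U$, we also have
$$
|S\varphi(x,\xi)|\leq C(\|\varphi\|_\infty+\|\varphi\|_{U,\delta})e^{-\gamma(\delta)\omega}.
$$
\item[$(iii)$] For $u\in C_c^\infty(\R^d)$ and compactly supported $\varphi\in L^\infty(\R^d)$,
$$
u(t)=\iint Tu(x,\xi)\tilde g_{x,\xi}(t)\,dx\,d\xi,\qquad\langle u,\varphi\rangle=\iint Tu\,S\varphi\,dx\,d\xi.
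$$
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Leibniz's rule gives $\|\varphi\psi\|_{U,\delta}\leq\|\varphi\|_{U,2\delta}\|\psi\|_{U,2\delta}$. The factor $e^{-it\cdot\xi}$ is estimated by \eqref{kappa}. For the Gaussian we use $p!\prec M_p$ and Cauchy's inequalities on the complex $\eta$-neighborhood of $U$.

$(ii)$ Write $\tilde g_{x,\xi}(t)=e^{it\cdot\xi}w(t)$. The first estimate follows from the bound $|w(t)|\leq C\omega^{d/2}e^{-3a\omega|t-x|^2/4}$. For the second, we may assume that $|\xi|$ is large. With $n=\lfloor2\gamma(\delta)\omega\rfloor$ we have
$$
S\varphi(x,\xi)=\int R_\xi^n(\varphi w)(t)e^{it\cdot\xi}\,dt.
$$
The region $|t-x|\geq3r/2$ contributes at most $\|\varphi\|_\infty\int_{|t-x|\geq r}|w|\leq C\|\varphi\|_\infty e^{-\omega}$. For $|t-x|<2r$ and $1\leq l\leq n$, Cauchy's inequality on a circle of radius $\sqrt{l/(a\omega)}$ gives
$$
|\partial_e^lw(t)|\leq C\omega^{d/2}\big(3\sqrt{a\omega l}\big)^l\leq C\omega^{d/2}(|\xi|/10)^l.
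$$
By \eqref{gamma} and \eqref{filter}, the remaining region contributes at most $C\|\varphi\|_{U,\delta}\,\omega^{d/2}(\pi/10)^n$, and $(\pi/10)^n\leq e^{-n}$.

$(iii)$ Put $k_b(s,\xi)=(1+ib\,s\cdot\nabla\omega)e^{is\cdot\xi-b\omega s^2}$. A Gaussian integration shows that $\int g_{x,\xi}(s)\tilde g_{x,\xi}(t)\,dx=(2\pi)^{-d}k_{a/2}(t-s,\xi)$. Moreover,
$$
\partial_bk_b=\operatorname{div}_\xi\big(i\omega s\,e^{is\cdot\xi-b\omega s^2}\big).
$$
The function $Tu$, and the convolutions of $u$ with all these kernels, decay rapidly in $\xi$, uniformly for $0\leq b\leq a/2$. This follows by integration by parts, since each derivative of a Gaussian costs a factor $O(\omega^{1/2})$. Hence $\int(k_b(\cdot,\xi)*u)(t)\,d\xi$ does not depend on $b$. For $b=0$ it equals $(2\pi)^du(t)$. The second identity follows from Fubini's theorem.
\end{proof}

The following approximation property is a quantitative counterpart of \cite[Prop.\ 3.2]{DV}.

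\begin{lemma}\label{approx}
Let $U\Subset V\Subset\R^d$ be open, $f\in B(V)$, and $\eta>0$. There is $f_1\in\E(\R^d)$ such that $\|f-f_1\|_{U,1/2}+\|P(D)(f-f_1)\|_{U,1/2}\leq\eta$.
\end{lemma}
\begin{proof}
Extend $f$ by zero and choose $a$ so large that $[U]_{3r}\subseteq V$. Let $f_1$ be the integral of $Sf(x,\xi)g_{x,\xi}$ over the set where $x\in[U]_r$ or $|\xi|\leq R$. By Lemma \ref{packets}, it converges absolutely in $B(\R^d,\delta)$ for small $\delta$. For $x\notin[U]_r$, Lemma \ref{packets}$(i)$, \eqref{intertwine}, and Cauchy's inequalities in $z$ give
$$
\|g_{x,\xi}\|_{U,1/2}+\|P(D)g_{x,\xi}\|_{U,1/2}\leq Ce^{-\omega/2}.
$$
By Lemma \ref{packets}$(iii)$, the integral over the complementary set equals $f-f_1$ on $U$. It satisfies the required estimate when $R$ is large.
\end{proof}

\section{A maximum principle for plurisubharmonic functions}\label{sect-max}
We call $\zeta\in\C^d$ a \emph{frequency} of a function $\Phi$ at $z\in\C^d$ if $\Phi(z)$ is finite and
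$$
\Phi(z+w)\leq\Phi(z)+\re(i\zeta\cdot w)+O(|w|^2),\qquad w\to0.
$$
We say that $\Phi$ is \emph{$Q$-characteristic} at $z$ if all its frequencies at $z$ are zeros of $Q$.

For a sequence $\Phi_j$ of plurisubharmonic functions that is locally uniformly bounded above, the \emph{upper limit} is $\Phi(z)=\limsup_{j\to\infty,\,z'\to z}\Phi_j(z')$. It is plurisubharmonic (possibly $\equiv-\infty$), being the decreasing limit of the regularized suprema $(\sup_{j\geq k}\Phi_j)^*$.

\begin{lemma}\label{Zerner}
Let $\lambda_j\to\infty$, and let $Q_j\to Q$ be polynomials of degree at most $m$. Let $H_j$ be entire functions such that $\Phi_j=\lambda_j^{-1}\log|H_j|$ is locally uniformly bounded above. Denote by $\Phi$ and $\Phi'$ the upper limits of $\Phi_j$ and of $\lambda_j^{-1}\log|Q_j(D/\lambda_j)H_j|$. If $\Phi'(z_0)<\Phi(z_0)$, then $\Phi$ is $Q$-characteristic at $z_0$.
\end{lemma}
\begin{proof}
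Let $\zeta$ be a frequency at $z_0$. For large $C$, the function $\Phi-\psi$, where $\psi(z)=\re(i\zeta\cdot(z-z_0))+C|z-z_0|^2$, has a strict maximum at $z_0$ on a small closed ball. Let $z_j$ maximize $\Phi_j-\psi$ on this ball. Along a subsequence, $z_j\to z_0$ and $\Phi_j(z_j)\to\Phi(z_0)$. The entire functions $e^{-i\zeta\cdot w}H_j(z_j+w/\lambda_j)/H_j(z_j)$ equal $1$ at $w=0$ and have modulus at most $1+o(1)$ on compact sets. They therefore converge to $1$, and so
$$
Q(\zeta)=\lim_{j\to\infty}\frac{Q_j(D/\lambda_j)H_j(z_j)}{H_j(z_j)}=0.\qedhere
$$
\end{proof}

\begin{proposition}\label{maximum}
Let $\Omega\neq\R^d$ be open and assume $(H)$, $(MP)$, and $(R)$. Let $Q\in\LL$ and $a,c>0$. Let $\Phi$ be plurisubharmonic on $\C^d$, with $\Phi(z)-a|y|^2$ bounded above, and set $G=\{z:\Phi(z)>a|y|^2\}$. Suppose that $\re G\Subset\Omega$ and that $\Phi$ is $Q$-characteristic at each $x+iy\in G$ with $\varrho(x)<c$. Then $\varrho\geq c$ on $\re G$.
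\end{proposition}
\begin{proof}
Suppose that $z_*=x_*+iy_*\in G$ and $\varrho(x_*)<c_1<c_2<c$. Put
$$
\chi(s)=e^{k(s-c_1)},\qquad\Psi(z)=\chi(\varrho(x))+(a+2\varepsilon)|y|^2.
$$
For large $k$ and small $\varepsilon>0$ we have $\chi(c_2)>\sup(\Phi-a|y|^2)$ and $3\nu:=\Phi(z_*)-\Psi(z_*)>0$. For $w$ in a small ball $W\subset\C^d$ about $0$, define
$$
\Theta(w)=\sup_{z\in\C^d}\big(\Phi(z+w)-\Psi(z)\big).
$$

STEP $1$: The contact points. If $W$ is small, then $\Theta\geq2\nu$ on $W$. Furthermore, $\Phi(z+w)-\Psi(z)\geq\nu$ implies
$$
\Phi(z+w)-a|\im(z+w)|^2\geq\chi(\varrho(x))+\varepsilon|y|^2.
$$
In that case $z+w\in G$, $\varrho(x)<c_2$, and $y$ is bounded. After shrinking $W$, we conclude that the supremum is attained, that all maximizers $z$ lie in a fixed compact set $\Gamma\subset\Omega+i\R^d$, and that $\Phi$ is $Q$-characteristic at the corresponding points $z+w$.

Let $z$ be a maximizer for $w$ and let $p\notin\Omega$ be a point nearest to $x$. Define $\Psi_p$ by replacing $\varrho$ with $|\cdot-p|$ in $\Psi$. Then $\Psi_p\geq\Psi$, with equality at $z$. Hence, for small $W$ and $w+w'\in W$,
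\begin{equation}\label{semiconvex}
\Theta(w+w')\geq\Phi(z+w)-\Psi_p(z-w')\geq\Theta(w)+d\Psi_p(z)w'-C|w'|^2,
\end{equation}
with $C$ independent of $w$. Thus $\Theta+C|w|^2$ is convex on $W$.

Let $W_0$ be the set of points of $W$ at which $\Theta$ has a frequency. It is non-empty, since $\Theta-C'|w|^2$ has a local maximum for large $C'$. By \eqref{semiconvex}, $\Theta$ is differentiable at each $w\in W_0$, with differential $d\Psi_p(z)$. The frequency $\zeta(w)$ is therefore unique, and
\begin{equation}\label{normal}
\im\zeta(w)=\chi'(\varrho(x))\,\frac{p-x}{|p-x|}.
\end{equation}
It is continuous on $W_0$, because the gradient of a convex function is continuous on the set where it exists. Finally, the inequality $\Phi(z+w+w')\leq\Psi(z)+\Theta(w+w')$ shows that $\zeta(w)$ is a frequency of $\Phi$ at $z+w$. Hence $Q(\zeta(w))=0$.

STEP $2$: A generic frequency. Let $Z\subset\C^d$ be the Zariski closure of $\zeta(W_0)$. There is a non-empty Zariski open subset of $Z$ that is a manifold and on which $Q$ has constant multiplicity. It contains $\zeta_0=\zeta(w_0)$ for some $w_0\in W_0$. Let $z_0=x_0+iy_0$ be a maximizer for $w_0$. By \eqref{normal}, $\im\zeta_0=\tau N$, where $\tau>0$ and $N=(p-x_0)/|p-x_0|$ is a normal. Proposition \ref{direction}, applied with $T=T_{\zeta_0}Z$, gives a subspace $\Pi$ and a vector $v$, which we normalize by $|v|=1$. As $v$ annihilates $T_{\zeta_0}Z$,
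\begin{equation}\label{tangency}
|v\cdot(\zeta(w)-\zeta_0)|\leq C_1|\zeta(w)-\zeta_0|^2
\end{equation}
for $w\in W_0$ near $w_0$, with some $C_1>0$.

STEP $3$: Flatness along $\C v$. Set $\vartheta(w)=\Theta(w_0+w)-\Theta(w_0)-\re(i\zeta_0\cdot w)$. We claim that there is $s_0>0$ with
\begin{equation}\label{flat}
\vartheta(\sigma v)\leq0,\qquad\sigma\in\C,\quad|\sigma|<s_0.
\end{equation}
Let $e\in\C v$ be a unit vector, and write $w=se+w'$ with $s$ real and $w'$ orthogonal to $e$ in $\R^{2d}$. By \eqref{tangency} and the continuity of $\zeta(\cdot)$, there are $\rho,C_2>0$, independent of $e$, such that for $|w|\leq2\rho$ we have $\vartheta(w)\leq C_2|w|^2$ and, whenever $w_0+w\in W_0$,
$$
|\partial_s\vartheta(w)|\leq2C_1|\nabla_{w'}\vartheta(w)|^2.
$$
Put $C_3=72C_1C_2^2$ and $s_0=\min(\rho,C_2/C_3)$. For $\eta>0$, consider
$$
b(w)=(2C_2+C_3s)|w'|^2+\frac{\eta}{s_0-s},\qquad0\leq s<s_0,\quad|w'|\leq\rho.
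$$
We have $\vartheta<b$ when $s=0$, when $|w'|=\rho$, and when $s$ is close to $s_0$. If $\vartheta-b$ were positive somewhere, it would have an interior maximum point $w$. Then $w_0+w\in W_0$, and at this point
$$
C_3|w'|^2<\partial_sb\leq2C_1|\nabla_{w'}b|^2\leq72C_1C_2^2|w'|^2,
$$
which is absurd. So $\vartheta\leq b$. Taking $w'=0$ and letting $\eta\to0$ gives \eqref{flat}.

STEP $4$: Propagation of the contact. Write $v=\alpha+i\beta$ with $\alpha,\beta$ real. We may replace $\Pi$ by the span of $\alpha$ and $\beta$. Let $C$ be as in Lemma \ref{convex}. The set $\{x\in C:\varrho(x)>\varrho(x_0)\}$ is convex and relatively open, and it does not contain $x_0$. After multiplying $v$ by a unimodular constant, we may therefore assume that $\alpha\neq0$ and that
\begin{equation}\label{half}
\varrho(x_0+s\alpha+t\beta)\leq\varrho(x_0)\qquad\mbox{if }s\geq0\mbox{ and }x_0+s\alpha+t\beta\in C.
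\end{equation}
Indeed, if $\dim\Pi=2$, such a multiplication rotates the $(s,t)$-plane. If $\dim\Pi=1$, we make $\beta=0$ and choose the sign of $\alpha$.

Consider the subharmonic function
$$
h(\sigma)=\Phi(z_0+w_0+\sigma\alpha)-\Phi(z_0+w_0)-\re(i\sigma\,\zeta_0\cdot\alpha),\qquad\sigma=s+it\in\C.
$$
We have $\sigma\alpha=(s\alpha+t\beta)+itv$. Also, $\re(i\zeta_0\cdot x)=0$ for $x\in\Pi$, because $\Pi\perp N$. The definition of $\Theta$ and \eqref{flat} now give, for $|t|<s_0$,
\begin{align*}
h(s+it)&\leq\Psi(z_0+s\alpha+t\beta)-\Psi(z_0)+\vartheta(itv)\\
&\leq\chi(\varrho(x_0+s\alpha+t\beta))-\chi(\varrho(x_0)).
\end{align*}
Since $\varrho\leq|\cdot-p|$ and $\Pi\perp N$, it follows that $h(\sigma)\leq O(|\sigma|^2)$ near $0$. By \eqref{half}, $h\leq0$ on the convex open set
$$
\Delta=\{s+it:s>0,\ |t|<s_0,\ x_0+s\alpha+t\beta\in C\},
$$
which contains a half-disc centered at $0$.

Suppose that $h<0$ on $\Delta$. Comparison with a Green function of the half-disc (Hopf's lemma) then gives $h(s+it)\leq-c's$ for $s>0$ and $|s+it|$ small, with $c'>0$. The mean of $h$ over small circles about $0$ would be negative, whereas $h(0)=0$. By the maximum principle, $h$ must therefore vanish identically on $\Delta$.

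Together with \eqref{half}, this shows that $z_0+s\alpha$ is a maximizer for $w_0$ whenever $s>0$ and $x_0+s\alpha\in C$. All these points lie in $\Gamma$. But their real parts are unbounded or accumulate at $\partial\Omega$, a contradiction.
\end{proof}

\section{Semi-global solutions with bounds}\label{sect-semi}
In this section $\Omega$ is not a cylinder, and $(H)$ and $(MP)$ hold. By Lemma \ref{span}, $(R)$ holds and there is a basis $N_1,\dots,N_d$ of $\R^d$ consisting of normals. For a compact set $K\subset\Omega$ we define
$$
\widehat K=\Big\{x\in\R^d:\varrho(x)\geq\min_K\varrho,\ \ |x\cdot N_l|\leq\max_{t\in K}|t\cdot N_l|\mbox{ for }l=1,\dots,d\Big\},
$$
with $\widehat\emptyset=\emptyset$. This is a compact subset of $\Omega$ containing $K$. No component of $\R^d\setminus\widehat K$ is relatively compact in $\Omega$, since every point outside $\widehat K$ can be joined, outside $\widehat K$, to $\R^d\setminus\Omega$ by a segment or to infinity by a ray.

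If $H(z,\xi)$ is entire in $z$, we write $\check PH$ for $\check P(\xi+D_z)H$. By \eqref{intertwine}, $\check PTu(z,\xi)=\langle u,P(D)g_{z,\xi}\rangle$.

\begin{lemma}\label{bounds}
Let $K\subset\Omega$ be compact, let $U,V$ be open with $[U]_r\subseteq K$ and $[V]_r\Subset\Omega$, and let $0<\delta\leq1/2$. There is $C$ with the following properties. Let $H(z,\xi)$ be entire in $z$, with $|H(z,\xi)|\leq\|g_{z,\xi}\|_{V,1/2}$.
\begin{itemize}
\item[$(i)$] If $|\check PH|\leq\|g_{z,\xi}\|_{U,1/2}+\|g_{z,\xi}\|_{\R^d,\delta}$, then $|H(x,\xi)|\leq Ce^{2\kappa(\delta)\omega}$ for $x\notin[\widehat K]_r$.
\item[$(ii)$] If $|\check PH|\leq\|g_{z,\xi}\|_{U,1/2}$, then $|H(x,\xi)|\leq Ce^{-\omega/2}$ for $x\notin[\widehat K]_r$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(t,t')=(\kappa(\delta),2\kappa(\delta))$ in case $(i)$ and $(t,t')=(-1,-1/2)$ in case $(ii)$. If the assertion fails, there are $H_j$, $\xi_j$, and $x_j\notin[\widehat K]_r$ with $|H_j(x_j,\xi_j)|\geq je^{t'\lambda_j}$, where $\lambda_j=\omega(\xi_j)$. By Lemma \ref{packets}$(i)$, the $x_j$ are bounded and $|\xi_j|\to\infty$. Passing to a subsequence and using Lemma \ref{scales}, we may assume that $x_j\to x_*\notin\widehat K$ and that $c_j\check P(\xi_j+\lambda_j\,\cdot)\to Q\in\LL$ with $|c_j|\leq1$.

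Let $\Phi$ and $\Phi'$ be the upper limits of $\lambda_j^{-1}\log|H_j(\cdot,\xi_j)|-t$ and $\lambda_j^{-1}\log|c_j\check PH_j(\cdot,\xi_j)|-t$, and let $G=\{\Phi>a|y|^2\}$. Then $x_*\in G$. By Lemma \ref{packets}$(i)$,
$$
\Phi(z)\leq a|y|^2+2-a\dist(x,V)^2,
$$
so that $\re G\subseteq[V]_r$. In the same way, $\Phi'(z)\leq a|y|^2$ for $x\notin K$. By Lemma \ref{Zerner}, $\Phi$ is $Q$-characteristic at all points of $G$ with $x\notin K$.

If $K=\emptyset$, Proposition \ref{maximum} applies with every $c$ and gives $G=\emptyset$. Otherwise it gives $\varrho\geq\min_K\varrho$ on $\re G$. We also apply it to the half-spaces $\{\pm x\cdot N_l<R\}$, with $R$ large, which satisfy $(H)$ and $(MP)$. We obtain $\re G\subseteq\widehat K$. In both cases this contradicts $x_*\in G$.
\end{proof}

\begin{proposition}\label{semiglobal}
There is $\delta_0\in(0,1/2]$ such that for every open $U_0\Subset\Omega$ there is an open set $U_1$, with $U_0\subseteq U_1\Subset\Omega$ and $U_1=\emptyset$ if $U_0=\emptyset$, having the following property. For every open $U_2$ with $U_1\subseteq U_2\Subset\Omega$ there is $C_0$ such that, for each $\varphi\in\E(\Omega)$ with $\|\varphi\|_{U_1,1/2}\leq1$, one can find $f\in B(U_2)$ with
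$$
P(D)f=\varphi\mbox{ on }U_2,\qquad\|f\|_{U_0,\delta_0}\leq C_0.
$$
\end{proposition}
\begin{proof}
Let $\gamma_0=\gamma(1/2)$ and choose $\delta_0$ with $\kappa(\delta_0)\leq\gamma_0/3$. In the first three steps we assume that the class is quasianalytic.

All sets below are relatively compact in $\Omega$. Choose a compact neighborhood $K$ of $\overline{U_0}$, a compact neighborhood $K'$ of $\widehat K$, and an open set $U_1\supseteq\widehat{K'}$; take them empty if $U_0=\emptyset$. Given $U_2$, choose a compact neighborhood $L$ of $\overline{U_2}$ and an open set $U_3\supseteq\widehat L$. Fix $a$ so large that
$$
[U_0]_r\subseteq K,\quad[\widehat K]_{3r}\subseteq K',\quad[U_2]_r\subseteq L,\quad[\widehat L]_{3r}\subseteq U_3,\quad[U_3]_r\Subset\Omega.
$$

STEP $1$: An a priori estimate. For $u\in C_c^\infty(U_2)$, let $|u|$ be its norm as a functional on $B(U_3,1/2)$, and let $|u|'$ be the supremum of $|\langle u,P(D)f\rangle|$ over all entire $f$ with $\|f\|_{U_2,\delta_0}\leq1$. Apply Lemma \ref{bounds}$(i)$ with empty $U$ and $K$, and Lemma \ref{bounds}$(ii)$ with the sets $U_2$ and $L$. For $|u|,|u|'\leq1$ we obtain
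\begin{equation}\label{basic}
|Tu(x,\xi)|\leq Ce^{2\gamma_0\omega/3}\mbox{ for all }x,\qquad|Tu(x,\xi)|\leq Ce^{-\omega/2}\mbox{ for }x\notin[\widehat L]_r.
\end{equation}
We claim that $|u|\leq C_1|u|'$ for some $C_1\geq1$. Otherwise there are $u_\nu$ with $|u_\nu|=1$ and $|u_\nu|'\to0$. Since $P(D)$ is surjective on the space of entire functions \cite{Malgrange}, $Tu_\nu\to0$ pointwise. Let $\psi$ lie in the unit ball of $B(U_3,1/2)$, and extend it by zero. By Lemma \ref{packets}$(ii)$, $|S\psi|\leq\Sigma$, where $\Sigma=Ce^{-\gamma_0\omega}$ for $x\in[\widehat L]_r$ and $\Sigma=Ce^{-a\omega\dist(x,U_3)^2/2}$ elsewhere. By \eqref{basic} and dominated convergence, $|u_\nu|\leq\iint|Tu_\nu|\Sigma\to0$, a contradiction.

STEP $2$: Duality. Let $\mathcal H$ be the set of continuous functions $H(z,\xi)$, entire in $z$, such that
$$
|H|\leq C_1\|g_{z,\xi}\|_{U_3,1/2},\qquad|\check PH|\leq\|g_{z,\xi}\|_{U_0,\delta_0}.
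$$
By Lemma \ref{bounds}, uniformly for $H\in\mathcal H$,
\begin{equation}\label{limitbounds}
|H(x,\xi)|\leq Ce^{2\gamma_0\omega/3}\mbox{ for all }x,\qquad|H(x,\xi)|\leq Ce^{-\omega/2}\mbox{ for }x\notin[\widehat K]_r.
\end{equation}
Hence there is $C_0\geq1$ such that $\iint|H\,S(1_{U_1}\varphi)|\leq C_0-1$ whenever $H\in\mathcal H$ and $\|\varphi\|_{U_1,1/2}\leq1$.

Suppose that the assertion fails for this $C_0$ and some $\varphi$. Choose $\varepsilon\leq1/2$ with $\varphi\in B(U_3,\varepsilon)$, and $\varepsilon'\leq\delta_0$ with $\kappa(\varepsilon')\leq\gamma(\varepsilon)/3$. For $\nu\geq1$, the set of all $f$ with $\|f\|_{U_0,\delta_0}\leq1$ and $\|f\|_{U_2,\varepsilon'}\leq\nu$ is absolutely convex and compact in $C^\infty(U_2)$. Its image under $P(D)$ is weakly compact in $\mathcal D'(U_2)$ and does not contain $\varphi/C_0$. The Hahn--Banach theorem yields $u_\nu\in C_c^\infty(U_2)$ such that $|\langle u_\nu,\varphi\rangle|>C_0$ and
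\begin{equation}\label{dual}
|\langle u_\nu,P(D)f\rangle|\leq\max\big(\|f\|_{U_0,\delta_0},\nu^{-1}\|f\|_{U_2,\varepsilon'}\big),\qquad f\in C^\infty(U_2).
\end{equation}
Then $|u_\nu|'\leq1$ and $|u_\nu|\leq C_1$, so \eqref{basic} holds uniformly in $\nu$. Lemma \ref{bounds}$(i)$ also gives $|Tu_\nu(x,\xi)|\leq Ce^{2\gamma(\varepsilon)\omega/3}$ for $x\notin[\widehat K]_r$. On the other hand, $S(1_{U_3}\varphi)$ is $O(e^{-\gamma_0\omega})$ for $x\in[\widehat K]_r$, is $O(e^{-\gamma(\varepsilon)\omega})$ for $x\in[\widehat L]_r$, and has Gaussian decay away from $U_3$.

By the Arzel\`a--Ascoli theorem, a subsequence of $Tu_\nu$ converges locally uniformly to a function $H$, and $H\in\mathcal H$ by \eqref{dual}. Dominated convergence gives
\begin{equation}\label{large}
\Big|\iint H\,S(1_{U_3}\varphi)\,dx\,d\xi\Big|\geq C_0.
\end{equation}

STEP $3$: The support of the limit. By \eqref{limitbounds}, and by Lemma \ref{packets}$(i)$ with small $\delta$ applied to the exponential factor of $\tilde g_{x,\xi}$, the integral
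$$
h(t)=\iint H(x,\xi)\tilde g_{x,\xi}(t)\,dx\,d\xi
$$
converges absolutely and defines a function of class $\E$ on $\{\dist(\cdot,\widehat K)>2r\}$. For $t\notin U_3$, \eqref{basic} allows us to pass to the limit in Lemma \ref{packets}$(iii)$, and we get $h(t)=\lim u_\nu(t)=0$. Every component of $\R^d\setminus\widehat{K'}$ meets the exterior of $U_3$. By quasianalyticity, $h=0$ outside $U_1$. Fubini's theorem now gives
$$
\iint H\,S(1_{U_3}\varphi)=\iint H\,S(1_{U_1}\varphi)+\int_{U_3\setminus U_1}h\varphi=\iint H\,S(1_{U_1}\varphi).
$$
This contradicts \eqref{large} and the choice of $C_0$.

STEP $4$: Non-quasianalytic classes. We first apply what has been proved to the sequence $p!(\log(e+p))^p$. Let $u\in C_c^\infty(\Omega)$ with $\supp\check P(D)u\subset U_0$, and take $U_2\supset\supp u$. Solving $P(D)f=\varphi$ on $U_2$ gives $|\langle u,\varphi\rangle|\leq C\|\varphi\|_{U_1,1/2}$ for entire $\varphi$. Testing with Gaussians that concentrate at a point outside $\overline{U_1}$, we find that $\supp u\subseteq\overline{U_1}$. Thus $\Omega$ is $P$-convex for supports.

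For a non-quasianalytic class we may therefore choose $U_1\supseteq\widehat{K'}$ so that it contains the support of every $u\in C_c^\infty(\Omega)$ with $\supp\check P(D)u\subseteq K'$. Only the vanishing of $h$ outside $U_1$ needs a new proof. Let $\psi\in C_c^\infty(\R^d\setminus K')$ belong to $B(\R^d,\delta)$ for every $\delta$. By the Denjoy--Carleman theorem such functions are dense, and $P(D)\psi$ is again one of them. By \eqref{basic}, Lemma \ref{packets}, and \eqref{dual},
$$
\langle h,P(D)\psi\rangle=\lim\langle u_\nu,P(D)\psi\rangle=0.
$$
So $\check P(D)h=0$ outside $K'$. Multiply $h$ by a smooth function that vanishes near the closure of $[\widehat K]_{2r}$ and equals $1$ outside $K'$. The product lies in $C_c^\infty(\Omega)$ and solves the homogeneous equation outside $K'$. It thus vanishes outside $U_1$, and so does $h$.
\end{proof}

\section{Global solvability and the Cousin problem}\label{sect-Cousin}
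Recall that $P$ is an arbitrary polynomial of degree $m\geq1$ and that $M_p$ satisfies $(M.1)^*$, $(M.2)$, and $(G)$.

\subsection{Global solvability}
The following is our main result.

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^d$ be an open set that is not a cylinder. Then
$$
P(D):\E(\Omega)\to\E(\Omega)
$$
is surjective if and only if $(H)$ and $(MP)$ hold.
\end{theorem}

The necessity will be shown by means of Gaussian beams. The next lemma places them inside $\Omega$.

\begin{lemma}\label{failure}
Suppose that $(H)$ or $(MP)$ fails. There are a compact set $K\subset\Omega$ and points $p_k\in\Omega$, converging to a point of $\partial\Omega$, such that the following holds for each $k$ in suitable orthonormal coordinates $x=(x',x_d)$ centered at $p_k$. There are $Q\in\LL$, $t_0\in\C$, and $\sigma,\rho,b>0$ with
$$
Q(0,t_0)=0,\qquad Q(\eta,t)\neq0\mbox{ for }\eta\in\C^{d-1},\ |\eta|\leq2\rho,\ |t-t_0|=\sigma,
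$$
and there is a compact neighborhood $\Delta\subset\Omega$ of $p_k$ such that
$$
E(x):=-x_d\im t_0+\sigma|x_d|-\frac{\min(|x'|,b\rho)^2}{4b}<0,\qquad x\in\partial\Delta\setminus\operatorname{int}K.
$$
\end{lemma}
\begin{proof}
\emph{Failure of $(H)$}: Let $N$ be a normal for which $(H)$ fails. An open ball of some radius $R$ in $\Omega$ touches $\partial\Omega$ at a point $p$, where its outer normal is $N$. Take $N$ as the last coordinate vector. By the invariance properties of $\LL$, there is $Q\in\LL$ such that $Q(0,\cdot)$ has an isolated zero at $t_0=i$. Choose $\sigma\leq1/2$ and $\rho$ accordingly. Put $b=R/6$, and fix $0<h\leq R/4$ with $2Rh\leq b^2\rho^2$. Let $p_k=p-(h/k)N$ and
$$
\Delta=\{x:-h\leq x_d\leq h/(2k)-|x'|^2/R\}.
$$
On $\Delta$ the depth $s=h/k-x_d$ satisfies $0<s\leq2h$ and $|x'|^2\leq Rs$. Hence $\Delta$ lies in the ball, and $|x'|\leq b\rho$ on $\Delta$. On the base $x_d=-h$ we have $s\geq h$, so the bases lie in a fixed compact subset of the ball. Let $K$ be a compact neighborhood of it. On the rest of $\partial\Delta$ we have $E\leq-h/(4k)$.

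\emph{Failure of $(MP)$}: Let $I\subset\Omega$ be a bicharacteristic segment on which $\varrho$ attains a minimum smaller than its values at both endpoints. Translate $I$ so that a minimum point moves straight toward a nearest boundary point. Until it arrives there, the segment stays in $\Omega$, and its endpoints stay in the interior of a fixed compact set $K\subset\Omega$. This gives points $p_k$ on translates $I_k$ of $I$. Take the last axis along $I_k$, and let $Q=\zeta_d^l$, $t_0=0$, and $\rho=b=1$. Let $\Delta\subset\Omega$ be a solid cylinder around $I_k$, of radius $h\leq1$ so small that its ends lie in $\operatorname{int}K$. It suffices to choose $\sigma<h^2/(4|I|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
STEP $1$: Sufficiency. Choose open sets $\Omega_n\Subset\Omega$ exhausting $\Omega$, such that the set $U_1$ associated with $U_0=\Omega_n$ in Proposition \ref{semiglobal} is relatively compact in $\Omega_{n+1}$. Let $\varphi\in\E(\Omega)$. By the case $U_0=\emptyset$ of that proposition, $P(D)f=\varphi$ has a solution in each $B(\Omega_n)$. We construct solutions $f_n\in B(\Omega_{n+1})$ with
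$$
\|f_{n+1}-f_n\|_{\Omega_n,\delta_0}\leq2^{-n}.
$$
Given $f_n$, take any solution $f\in B(\Omega_{n+2})$ and let $\eta>0$. Since $P(D)(f_n-f)=0$ on $\Omega_{n+1}$, Lemma \ref{approx} gives $w_1\in\E(\R^d)$ with
$$
\|f_n-f-w_1\|_{U_1,1/2}+\|P(D)w_1\|_{U_1,1/2}\leq\eta.
$$
Proposition \ref{semiglobal} gives $w_2\in B(\Omega_{n+2})$ with $P(D)w_2=P(D)w_1$ and $\|w_2\|_{\Omega_n,\delta_0}\leq C_0\eta$. For small $\eta$, the function $f_{n+1}=f+w_1-w_2$ is as required. As $\delta_0$ does not depend on $n$, the limit of the $f_n$ belongs to $\E(\Omega)$, and it solves the equation.

STEP $2$: Construction of beams. Suppose now that $(H)$ or $(MP)$ fails. Fix $k$ and use the notation of Lemma \ref{failure}. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\Delta$, and $0<\varepsilon<1$, such that $E\leq-3\varepsilon$ on $\supp\nabla\chi\setminus K$. Choose $\theta>0$ with $\theta(\max_{\supp\chi}E+3)<1/k$. By Lemma \ref{scales}, there are $|\xi_j|\to\infty$ such that
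$$
Q_j=c_j\check P(\xi_j+\lambda_j\,\cdot)\to Q,\qquad\lambda_j=\theta\omega(\xi_j).
$$
We omit the index $j$ on $\xi$ and $\lambda$, and put $n=\lfloor\omega(\xi)/k\rfloor$. For large $j$ and $|\eta|\leq2\rho$, the polynomial $Q_j(\eta,\cdot)$ has a fixed number $\mu\geq1$ of zeros $t_l(\eta)$ in $|t-t_0|<\sigma$. For bounded $\zeta$ and large $j$, define $A_j(\zeta)$ by
$$
\frac1{A_j(\zeta)}=\int e^{i(\xi+\lambda\zeta)\cdot x}R_\xi^ng_{0,\xi}(x)\,dx
=\Big(\frac{\pi}{a\omega}\Big)^{d/2}e^{-\theta\lambda\zeta^2/(4a)}\Big(\frac{1+e^{-i\pi\lambda\zeta\cdot\xi/|\xi|^2}}{2}\Big)^n.
$$
The last factor is $e^{o(\lambda)}$, because $\lambda=o(|\xi|)$. If $a\geq2k^2$ is large enough, then, for large $j$, $A_j$ is holomorphic and $|A_j|\leq e^{\varepsilon\lambda/2}$ on $\{|\eta|\leq2\rho,\ |t-t_0|\leq\sigma\}$. Set
$$
u_j(x)=\int_{\eta\in\R^{d-1},\,|\eta|\leq\rho}e^{-b\lambda\eta^2}\sum_{l=1}^\mu A_j(\eta,t_l(\eta))\,e^{i(\xi+\lambda(\eta,t_l(\eta)))\cdot x}\,d\eta.
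$$
Then $\check P(D)u_j=0$.

The sum is symmetric in the zeros, so the integrand is holomorphic in $\eta$. Shift the domain of integration by $isx'/|x'|$, where $s=\min(|x'|,b\rho)/(2b)\leq\rho/2$. The modulus of $e^{-b\lambda\eta^2+i\lambda\eta\cdot x'}$ is at most $e^{\lambda(bs^2-s|x'|)}$ on the shifted ball, and at most $e^{-3b\lambda\rho^2/4}$ on the lateral part of the contour. Derivatives cost only powers of $|\xi|$, which are $e^{o(\lambda)}$. Hence, for large $j$,
\begin{equation}\label{beam}
|D^\alpha u_j(x)|\leq e^{\lambda(E(x)+\varepsilon)},\qquad x\in\R^d,\quad|\alpha|\leq m.
\end{equation}
Discarding finitely many $j$, we define linear functionals on $\E(\Omega)$ by
$$
L_{k,j}(\varphi)=e^{\varepsilon\lambda}\int\chi u_j\,R_\xi^n\varphi\,dx.
$$

STEP $3$: Necessity. Let $f\in\E(\Omega)$. It belongs to $B(U,\delta)$ for some neighborhood $U$ of $K$ and some $\delta\leq1/2$. Suppose that $1/k\leq2\gamma(\delta)$. By \eqref{gamma} and \eqref{filter}, $R_\xi^nf$ is $O(e^{-n})$ on $K$ and $O(1)$ on $\supp\chi$. Since $\check P(D)(\chi u_j)$ is supported in $\supp\nabla\chi$, \eqref{beam} and the choice of $\varepsilon$ and $\theta$ give
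\begin{equation}\label{range}
L_{k,j}(P(D)f)=e^{\varepsilon\lambda}\int\check P(D)(\chi u_j)\,R_\xi^nf\,dx\to0,\qquad j\to\infty.
\end{equation}

On the other hand, the choice of $A_j$ gives
$$
\int u_j\,R_\xi^ng_{0,\xi}\,dx=\mu\int_{|\eta|\leq\rho}e^{-b\lambda\eta^2}\,d\eta\geq c\lambda^{-d/2}.
$$
By \eqref{beam}, inserting $\chi$ changes the left-hand side by $O(e^{-\omega})$, provided that $a$ was chosen large enough. The functions $\psi_{k,j}=e^{-\varepsilon\lambda/2}g_{0,\xi}$ therefore satisfy $|L_{k,j}(\psi_{k,j})|\to\infty$ as $j\to\infty$. By Lemma \ref{packets}$(i)$, for fixed $k$ they are bounded in some $B(\R^d,\delta_k)$, and also in $B(V_k,1/2)$, where $V_k$ is the exterior of the ball of radius $1/k$ about $p_k$. After multiplication by a positive constant depending on $k$, their norms in the latter space are at most $1$. As $p_k\to\partial\Omega$, the whole family $(\psi_{k,j})_{k,j}$ is then bounded in some $B(U,\delta)$ for each open $U\Subset\Omega$.

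Thus $(c_{k,j})\mapsto\sum c_{k,j}\psi_{k,j}$ maps $\ell^1$ into $\E(\Omega)$. For each $k$, the $L_{k,j}$ induce an unbounded sequence of continuous functionals on $\ell^1$. The Banach--Steinhaus and Baire theorems give $\varphi\in\E(\Omega)$ with $\sup_j|L_{k,j}(\varphi)|=\infty$ for every $k$. By \eqref{range}, $\varphi$ is not in the range of $P(D)$.
\end{proof}

\subsection{The Cousin problem}
Let $\E_P$ be the sheaf of solutions of $P(D)f=0$ of class $\E$. We use the theorem of Debrouwere and Vindas \cite[Thm.\ 6.1]{DV}, by which $H^1(\mathcal M,\E)=0$ for every open covering $\mathcal M$ of an open subset of $\R^d$ when the class is quasianalytic. Their hypotheses on $M_p$ follow from ours. For non-quasianalytic classes the same statement is obtained from partitions of unity.

\begin{theorem}\label{Cousin}
Let $\Omega\subseteq\R^d$ be an open set that is not a cylinder. Then $H^1(\mathcal M,\E_P)=0$ for every open covering $\mathcal M$ of $\Omega$ if and only if $(H)$ and $(MP)$ hold.
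\end{theorem}
\begin{proof}
Assume $(H)$ and $(MP)$, and let $(\varphi_{i,j})$ be a cocycle of solutions. Write $\varphi_{i,j}=\psi_j-\psi_i$ with $\psi_i$ of class $\E$. The functions $P(D)\psi_i$ patch together to an element of $\E(\Omega)$. By Theorem \ref{main}, it equals $P(D)f$ for some $f\in\E(\Omega)$. The solutions $\psi_i-f$ split the cocycle.

For the converse, recall that $P(D)$ is always surjective on germs of class $\E$. In the non-quasianalytic case one cuts off and convolves with a fundamental solution. In the quasianalytic case the germs at $0$ form a $(DFS)$-space. The Fourier--Laplace transform identifies its dual with the Fr\'echet space of entire functions that are $O(e^{\varepsilon|\im\zeta|+M(\varepsilon|\zeta|)})$ for every $\varepsilon>0$ (see \cite{Heinrich} and \cite[Sect.\ 4]{DV}). Multiplication by $\check P$ is injective with closed range there, by Malgrange's inequality $|F(\zeta)|\leq C\sup_{|w|\leq1}|(\check PF)(\zeta+w)|$ \cite{Malgrange}. Surjectivity on germs follows by duality.

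Given $\varphi\in\E(\Omega)$, we thus have local solutions $f_i$ of $P(D)f_i=\varphi$ on the members of an open covering. If $f_j-f_i=\varphi_j-\varphi_i$ with sections $\varphi_i$ of $\E_P$, then the $f_i-\varphi_i$ patch together to a global solution. Theorem \ref{main} now yields $(H)$ and $(MP)$.
\end{proof}

\begin{remark}
We illustrate the conditions for open sets that are not cylinders. Lower order terms are arbitrary in each example.

$(a)$ Let $P_m$ be real, with $\nabla P_m(\xi)\neq0$ at its real zeros $\xi\neq0$. The non-constant elements of $\LL$ are the multiples of $\nabla P_m(\xi)\cdot\zeta+b$, with $\xi$ such a zero and $b$ real. So $(H)$ always holds, and surjectivity is equivalent to the minimum principle along the classical bicharacteristic lines.

$(b)$ For the heat operator in $d\geq3$ variables, $\zeta_1^2+\dots+\zeta_{d-1}^2\in\LL$. Hence $(R)$ fails, and the operator is never surjective.

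$(c)$ Let $d=4$ and $P_m=\zeta_1^2-\zeta_2^2-\zeta_3^2$, which has double characteristics. The non-constant elements of $\LL$ are the multiples of the real translates of $P_m$ and of the affine functions described in $(a)$, now taken at simple zeros. Condition $(H)$ says that $N_1^2\geq N_2^2+N_3^2$ for every normal $N=(N_1,\dots,N_4)$. Condition $(MP)$ concerns the directions with $v_1^2=v_2^2+v_3^2$ and $v_4=0$. Surjectivity therefore fails on balls. It holds on every bounded set
$$
\{x:\psi_1(x_2,x_3,x_4)<x_1<\psi_2(x_2,x_3,x_4)\},
$$
where the $\psi_l$ are continuous on $\R^3$ and $1$-Lipschitz in $(x_2,x_3)$. Indeed, the complement is the union of two closed sets that are stable under addition of the backward and the forward light cone, respectively. This gives $(H)$, and it shows that along a light ray $\varrho$ is the minimum of two monotone functions.
\end{remark}

\begin{remark}\label{limits}
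Two cases lie outside Theorem \ref{main}. For cylinders the proof of necessity remains valid, but the conditions are not sufficient in general: they are void for $\Omega=\R^d$, where surjectivity is governed by a Phragm\'en--Lindel\"of condition \cite{BMV,Rosner}. For $M_p=p!$ the weight $\omega$ is comparable to $|\xi|$ and Lemma \ref{scales} fails. We do not know whether $(H)$ and $(MP)$ suffice for surjectivity on the real analytic functions over every bounded open set.
\end{remark}

\end{document}
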